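\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GG}{\mathbb{G}}

\begin{document}

\begin{center}
{\Large Central limit theorem for the Fourier transform of random fields without commuting filtrations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} We consider a stationary ergodic random field on $\Z^d$ with finite second moment, which is regular with respect to half-spaces in $d$ linearly independent directions. No commutation of filtrations and no rate of decay of the dependence are assumed. We show that the normalized Fourier transform converges in distribution at almost every frequency. The limit is Gaussian at almost every frequency if and only if the field obeys the law of large numbers uniformly over product sets. This holds, for instance, if the field is mixing, if it is regular in one more direction in general position, or if the directions are the coordinate ones and one shift is ergodic. For sums over unrestricted rectangles we find the weakest condition on the spectral density under which the Gaussian limit persists. Examples show that $d-1$ directions do not suffice, and that half-spaces cannot be replaced by quadrants.

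\section{Introduction}

The spectral analysis of a stationary sequence $(X_k)$ of centered square integrable variables starts from the sums $\sum_{k=1}^n e^{ikt}X_k$. Peligrad and Wu (2010) proved that, after division by $\sqrt n$, they have a complex normal limit for almost every $t$. They assumed only that the sequence is ergodic and that $X_0$ has conditional mean zero given the remote past.

We study the same question for a stationary field $(X_k)_{k\in\Z^d}$. For $\mathbf n=(n_1,\dots,n_d)$ and $t\in I=[-\pi,\pi)^d$, its Fourier transform and periodogram are
\[
S_{\mathbf n}(t)=\sum_{\mathbf 1\le k\le\mathbf n}e^{ik\cdot t}X_k,\qquad
I_{\mathbf n}(t)=\frac{|S_{\mathbf n}(t)|^2}{(2\pi)^dn_1\cdots n_d}.
\]
We write $S_n(t)$ when $\mathbf n=(n,\dots,n)$. Peligrad and Zhang (2019) proved that $n^{-d/2}S_n(t)$ is asymptotically normal for almost every $t$ under three assumptions: the underlying filtration is commuting, the field is regular in every coordinate direction, and one coordinate shift is ergodic. For unrestricted rectangles they also assumed that $f(\ln^+f)^{d-1}$ is integrable, where $f$ is the spectral density.

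Our main result, Theorem \ref{main}, keeps the regularity and drops the other two assumptions. It also allows any $d$ linearly independent directions, rational or not. The limit then exists for almost every $t$, and for ergodic fields we give a necessary and sufficient condition for its normality. For $d=2$ and the coordinate directions, this condition is
\begin{equation}\label{U2}
\frac1{n^2}E\max_{F,F'\subset\{1,\dots,n\}}\Big|\sum_{i\in F}\sum_{j\in F'}X_{i,j}\Big|\to0 .
\end{equation}
It does not involve the frequency, and it holds whenever one shift is ergodic. Under this condition, Theorem \ref{windows} gives the central limit theorem over unrestricted rectangles at almost every frequency at which the normalized variances stay bounded. No weaker condition on $f$ is possible. The same theorem covers every family of summation regions or tapers for which the Fej\'er--Lebesgue theorem is valid.

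Without commutation, the orthomartingale used by Peligrad and Zhang is not available. We use a different martingale approximation in each direction, on cells cut out by Poisson hyperplanes. These approximations are combined through a central limit theorem for arrays, based on a lemma about matrix martingales. When (\ref{U2}) fails, we enlarge the probability space and split off products of fields of lower dimension.

Section 2 contains the definitions, and Section 3 the main theorem and its proof. Rectangles and general windows are treated in Section 4. Section 5 gives sufficient conditions for normality, examples and counterexamples. Five lemmas used along the way are proved in Section 6.

We conclude with related work. Cohen and Conze (2013) treated $K$-systems, using the Fej\'er--Lebesgue theorem to control approximations, as we do. Bj\"orklund (2026) treated fields and random measures with completely positive entropy by means of a lexicographic past. Our hypotheses cover the scalar lattice fields of this type, and also many fields of zero entropy. For martingale differences at frequency zero, Wang and Woodroofe (2013) observed that products give non-normal limits, and Voln\'y (2015) proved normality when one shift is ergodic. Voln\'y (2019, 2026) proved that a limit always exists, and the first of these papers already uses a separate filtration for each coordinate. Giraudo, Lesigne and Voln\'y (2024) related non-normal limits to a factor of product type, which suggested our decomposition. The maximum in (\ref{U2}) is the cut norm of Frieze and Kannan (1999). Our enlargement of the space follows the method of Austin (2015); see also Host (2009). The operator norm condition in Proposition \ref{array} is an analogue of the contraction condition of Nualart and Peccati (2005).

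\section{Preliminaries}

\textbf{Spectral density and limiting variance}

\medskip

Let $(T^x)$ be a measurable, measure preserving action of $\Z^d$ or $\R^d$ on a standard probability space $(\Omega,\mathcal K,P)$. The results concern $\Z^d$, but $\R^d$ is needed in the proofs. For a complex $Y\in L_2$ put $Y(x)=U^xY=Y\circ T^x$. On $\Z^d$ we also write $Y_k$, integrals in $x$ are sums, and frequencies lie in the torus $I$. The field has spectral density $f$ if
\[
E(Y(x)\overline Y)=\int e^{-ix\cdot y}f(y)\,dy.
\]
For real fields the sign in the exponent is immaterial. We put $g_Y=(2\pi)^df$. We denote by $\mathcal N(\sigma^2)$ the law of $N_1+iN_2$, where $N_1,N_2$ are independent centered normal variables of variance $\sigma^2/2\ge0$.

A \emph{window} is a real, compactly supported function $a$ with $\|a\|^2=\int a^2=1$. Put
\[
S(a,t;Y)=\int a(x)e^{ix\cdot t}Y(x)\,dx,\qquad K_a(y)=(2\pi)^{-d}\Big|\int a(x)e^{ix\cdot y}dx\Big|^2 .
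\]
Then $E|S(a,t;Y)|^2=K_a*g_Y(t)$. The field has a spectral density with $g_Y\le C$ if and only if
\begin{equation}\label{bdd}
E\Big|\int b(x)Y(x)\,dx\Big|^2\le C\|b\|^2
\end{equation}
for all complex, compactly supported, square integrable $b$.

Let $(a_n)$ be windows indexed by $\mathbb N^m$, where $n\to\infty$ means that all coordinates of $n$ tend to infinity. We call the family \emph{admissible} if $K_{a_n}*h\to h$ a.e.\ for every bounded Borel function $h$. Taking for $h$ a character, we see that admissibility implies
\begin{equation}\label{folner}
\|a_n(\cdot+x)-a_n\|\to0\quad\text{for every }x.
\end{equation}
On $\R^d$ the dilates $n^{-d/2}\phi(x/n)$ of any window $\phi$ are admissible, since convergence holds at the Lebesgue points of $h$.

On $\Z^d$, normalized indicators of rectangles give the Fej\'er means. We use two classical theorems (Zygmund, 1959, Chapter XVII). By the theorem of Marcinkiewicz and Zygmund, the Fej\'er means over cubes of an integrable function converge to it a.e. Hence
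\begin{equation}\label{MZ}
n^{-d}E|S_n(t)|^2\to(2\pi)^df(t)\quad\text{for almost all }t .
\end{equation}
By the theorem of Jessen, Marcinkiewicz and Zygmund, the unrestricted Fej\'er and Abel means of $h$ converge to $h$ a.e.\ if $|h|(\ln^+|h|)^{d-1}$ is integrable. In particular, rectangles form an admissible family.

\bigskip

\textbf{Stationary filtrations and regularity}

\medskip

Let $v\in\R^d\setminus\{0\}$. A \emph{$v$-filtration} is an increasing family $(\G_s)_{s\in\R}$ of $\sigma$-fields with $T^{-x}\G_s=\G_{s+x\cdot v}$. The basic example is $\G_s=\sigma(\xi_k:k\cdot v\le s)$ for a stationary field $\xi$. Put $\G_\infty=\bigvee_s\G_s$ and $\G_{-\infty}=\bigcap_s\G_s$. We say that $Y$ is \emph{regular in the direction $v$} if, for some $v$-filtration,
\begin{equation}\label{reg}
E(Y|\G_\infty)=Y\quad\text{and}\quad E(Y|\G_{-\infty})=0\quad\text{a.s.}
\end{equation}
We may take the filtration right-continuous. Filtrations used for different directions need not be related in any way.

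Peligrad and Zhang (2019) take $X_0$ to be a function of $\xi$ and put $\mathcal F_u=\sigma(\xi_k:k\le u)$. They assume the commutation relation $E(E(\cdot|\mathcal F_u)|\mathcal F_{u'})=E(\cdot|\mathcal F_{u\wedge u'})$, and that $E(X_0|\mathcal F_u)=0$ whenever a coordinate of $u$ is $-\infty$. With $\G_s=\sigma(\xi_k:k_1\le s)$ this gives
\[
E(E(X_0|\G_{-\infty})|\mathcal F_{m,\dots,m})=E(X_0|\mathcal F_{-\infty,m,\dots,m})=0\quad\text{for all }m.
\]
Thus their fields are regular in each of the coordinate directions $e_1,\dots,e_d$.

\bigskip

\textbf{Uniform fields}

\medskip

Let $[d]=\{1,\dots,d\}$, let $v_1,\dots,v_d$ be a basis of $\R^d$, and let $W$ be the matrix with $v_j\cdot Wx=x_j$ for all $x$ and $j$. We call $(X_k)$ \emph{uniform} for this basis if, for every partition of $[d]$ into two nonempty sets $A,A'$,
\begin{equation}\label{U}
\frac1{n^d}E\sup_{F,F'}\Big|\int_{F\times F'}X_{\lfloor Wx\rfloor}\,dx\Big|\to0 .
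\end{equation}
Here $F\subset[0,n]^A$ and $F'\subset[0,n]^{A'}$ are Borel sets, and the integer part is taken in each coordinate. The supremum may be restricted to a countable family of sets. For the coordinate basis it is attained on unions of unit cubes, so that (\ref{U}) becomes (\ref{U2}) when $d=2$.

The upper limit of the left side of (\ref{U}) is a seminorm in $X_0$, bounded by $\|X_0\|_2$. It does not change if the cube $[0,n]^d$ is translated by a bounded vector. Therefore the uniform variables form a closed, shift-invariant subspace of $L_2$.

\section{Results and proofs}

\textbf{Existence of the spectral density}

\medskip

We begin with a classical argument based on the Weyl commutation relation.

\begin{theorem}\label{density}
A square integrable stationary field on $\Z^d$ or $\R^d$ which is regular in $d$ linearly independent directions has a spectral density.
\end{theorem}

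\textbf{Proof of Theorem \ref{density}.} Let $Y$ satisfy (\ref{reg}). The operators $E_s=E(\cdot|\G_s)$ form a resolution of the identity on $L_2(\G_\infty)\ominus L_2(\G_{-\infty})$. So $V_\tau=\int e^{i\tau s}dE_s$ is a strongly continuous unitary group on this space. From $U^xE_s=E_{s+x\cdot v}U^x$ we get
\begin{equation}\label{weyl}
U^xV_\tau=e^{-i\tau x\cdot v}V_\tau U^x .
\end{equation}
Thus the spectral measure of $V_\tau Y$ is the translate by $\tau v$ of the spectral measure $\mu$ of $Y$. Spectral measures depend continuously on the vector, in total variation. Applying this in the $d$ directions, we find that translation acts continuously on $\mu$ in total variation. Hence $\mu$ is the limit in that norm of its convolutions with an approximate identity, and it is absolutely continuous. $\square$

\bigskip

We can now state the main result. The symbol $\Rightarrow$ stands for convergence in distribution.

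\begin{theorem}\label{main}
Let $X_k=X_0\circ T^k$, where $T$ is an ergodic action of $\Z^d$ and $X_0\in L_2$ is regular in linearly independent directions $v_1,\dots,v_d$. Let $f$ be the spectral density.

(a) For almost all $t\in I$ there is a variable $Z(t)$ such that
\[
n^{-d/2}S_n(t)\Rightarrow Z(t)\quad\text{and}\quad E|Z(t)|^2=(2\pi)^df(t).
\]

(b) The variable $Z(t)$ has the law $\mathcal N((2\pi)^df(t))$ for almost all $t$ if and only if the field is uniform for $v_1,\dots,v_d$.
\end{theorem}

For a uniform field it follows that the periodogram over cubes converges in distribution, for almost all $t$, to $f(t)$ times a standard exponential variable. Simple sufficient conditions for uniformity are listed in Proposition \ref{suff}.

\begin{remark}
Part (a) remains true without ergodicity. Indeed, in each direction we may use the filtration $\G_s=\sigma(\xi\circ T^k:k\cdot v\le s)$, where $\xi$ generates the original $\G_0$ up to null sets. By Lemma \ref{inv}, adjoining the invariant sets of the action does not change $E(X_0|\G_s)$. So for integer $s$ this variable is also the conditional expectation under almost every ergodic component, and almost every component is regular. It remains to apply Fubini's theorem and dominated convergence.
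\end{remark}

\textbf{Proof of Theorem \ref{main}.} We first reduce the problem to a field on $\R^d$ with bounded spectral density, regular in the coordinate directions. We then prove a joint central limit theorem for uniform fields of various dimensions. The last step expresses a general field in terms of these.

\bigskip

\textbf{Reduction to a bounded spectral density}

\medskip

Write $X=X_0$ and $g=g_X$. Under the spectral isomorphism, let $X^L$ be the element of the closed span of the $X_k$ which corresponds to $1_{\{g\le L\}}$. It is regular in the same directions, $X^L\to X$ in $L_2$, and
\begin{equation}\label{trunc}
g_{X^L}=g1_{\{g\le L\}},\qquad g_{X-X^L}=g1_{\{g>L\}}.
\end{equation}
Moreover, $X$ is uniform if and only if every $X^L$ is. By (\ref{MZ}), the normalized transforms of $X$ and $X^L$ differ by $o(1)$ in $L_2$ for almost all $t$ with $g(t)\le L$. For almost all other $t$, that of $X^L$ tends to zero. So both parts of the theorem follow from the case of bounded $g$, which we now assume.

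\bigskip

\textbf{Passage to a continuous index set}

\medskip

Let $\theta$ be uniform on $[0,1)^d$ and independent of $\omega$. The maps
\[
\tilde T^x(\omega,\theta)=(T^{\lfloor x+\theta\rfloor}\omega,\ x+\theta-\lfloor x+\theta\rfloor)
\]
form an ergodic action of $\R^d$. Put $Y(\omega,\theta)=X(\omega)$, so that $Y(x)=X_{\lfloor x+\theta\rfloor}$. Conditioning on $\theta$ shows that $Y$ satisfies (\ref{bdd}). If $(\G_s)$ is a $v$-filtration, so is $\bigvee_{x\cdot v\le s}\tilde T^{-x}(\G_0\vee\sigma(\theta))$. The latter lies between $\G_{s-C}\vee\sigma(\theta)$ and $\G_{s+C}\vee\sigma(\theta)$ for a constant $C$. Hence $Y$ is regular in every direction in which $X$ is.

Let $(a_n)$ be windows on $\Z^d$ satisfying (\ref{folner}). Put $\tilde a_n(x)=a_n(\lfloor x\rfloor)$ and $\chi(t)=\int_{[0,1)^d}e^{ix\cdot t}dx$. Then
\begin{equation}\label{transfer}
S(\tilde a_n,t;Y)-e^{-i\theta\cdot t}\chi(t)S(a_n,t;X)\to0\quad\text{in }L_2 .
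\end{equation}
Indeed, the difference vanishes if $\tilde a_n(x)$ is replaced by $\tilde a_n(x+\theta)$. This replacement costs $o(1)$, by (\ref{folner}) and by (\ref{bdd}) applied for each $\theta$.

Suppose that no $t_j/\pi$ is rational, so that $\chi(mt)\ne0$ for all integers $m$. We claim that, if the law of $Z$ is invariant under rotations, then
\begin{equation}\label{phase}
S(\tilde a_n,t;Y)\Rightarrow Z\quad\text{implies}\quad\chi(t)S(a_n,t;X)\Rightarrow Z .
\end{equation}
Let $h\in C_0(\mathbb C)$ satisfy $h(e^{is}z)=e^{ims}h(z)$ for some integer $m$. By (\ref{transfer}),
\[
\chi(-mt)\,Eh(\chi(t)S(a_n,t;X))\to Eh(Z),
\]
and the right side is zero unless $m=0$. Such functions $h$ span a dense subspace of $C_0(\mathbb C)$, which proves (\ref{phase}).

Finally we replace $\tilde T^x$ by $\tilde T^{Wx}$, and call this action $T^x$. This linear change preserves admissibility, boundedness of spectral densities and null sets of frequencies. The regular directions become $e_1,\dots,e_d$. Up to $o(1)$ in norm, the cubic windows become the dilates of a fixed window $\phi$.

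We need some notation for ergodic actions of $\R^d$. Let $\mathcal I_j$ be the $\sigma$-field of sets invariant under the flow $T^{se_j}$. Fix $e_j$-filtrations $(\G^j_s)$ for which $Y$ is regular. By Lemma \ref{inv} we may assume that $\mathcal I_j\subset\G^j_{-\infty}$. Put
\[
P_j=E(\cdot|\G^j_\infty)-E(\cdot|\G^j_{-\infty}).
\]
For nonempty $B\subset[d]$, let $\LL_B$ consist of the variables in $L_2$ which are $\mathcal I_j$-measurable for all $j\notin B$. We regard them as fields on $\R^B$. Note that $\R^B$ acts ergodically on the $\sigma$-field which they generate. If $B$ is partitioned into nonempty sets $A,A'$ and $V\in\LL_B$, put
\[
\kappa_{A,A'}(V)=\limsup_n\ n^{-|B|}E\sup_{F\subset[0,n]^A,\,F'\subset[0,n]^{A'}}\Big|\int_{F\times F'}V(x)\,dx\Big| .
\]
Define the closed, shift-invariant subspaces
\begin{align*}
\HH_B&=\{V\in\LL_B:\ P_jV=V\text{ for all }j\in B\},\\
\GG_B&=\{V\in\HH_B:\ \kappa_{A,A'}(V)=0\text{ for all such partitions of }B\}.
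\end{align*}
Thus $Y\in\HH_{[d]}$. Since $Y(x)=X_{\lfloor W(x+W^{-1}\theta)\rfloor}$, we have $Y\in\GG_{[d]}$ exactly when $X$ is uniform.

\bigskip

\textbf{The central limit theorem for martingale arrays}

\medskip

An \emph{array on $B$} is a family $\Delta=(\Delta_c)_{c\in\Z^B}$ of square integrable variables, finitely many of which are nonzero. Its Euclidean norm is $|\Delta|$. For $C\subset B$, let $\Delta^C$ be the array on $C$ obtained by summing over the other coordinates. In particular $\Delta^\emptyset$ is the sum of all entries. For disjoint nonempty $A,A'\subset B$, let $\|\Delta\|_{A,A'}$ be the operator norm of $\Delta^{A\cup A'}$, viewed as a matrix with rows indexed by $\Z^A$ and columns by $\Z^{A'}$.

\begin{proposition}\label{array}
For each $n$, let $(\mathcal A^j_l)_{l\in\Z}$, $j\in[d]$, be filtrations, and let $\Delta_B$ be a real array on $B$ for every nonempty $B\subset[d]$. Suppose that $\Delta_B$ is $\mathcal A^j_{-\infty}$-measurable when $j\notin B$. Assume the following for each $B$, as $n\to\infty$.

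(A1) For each $j\in B$ there is a real array $M_B^j$ on $B$ whose entry at $c$ lies in $L_2(\mathcal A^j_{c_j})\ominus L_2(\mathcal A^j_{c_j-1})$, and $E|(\Delta_B-M_B^j)^C|^2\to0$ for all $C\subset B$.

(A2) $E\big||\Delta_B|^2-\sigma_B^2\big|\to0$ for a constant $\sigma_B$, and $E\max_c\Delta_{B,c}^2\to0$.

(A3) $E\|\Delta_B\|^2_{A,B\setminus A}\to0$ for every nonempty proper subset $A$ of $B$.

Then $\sum_B\Delta_B^\emptyset\Rightarrow N(0,\sum_B\sigma_B^2)$.
\end{proposition}

Proof. First fix $B$ and omit it from the notation. For $j\in B\setminus C$, orthogonality gives $E|(M^j)^C|^2=E|(M^j)^{C\cup\{j\}}|^2$. By (A1), (A2) and downward induction, $E|\Delta^C|^2$ is bounded for every $C$. We claim that, in probability,
\begin{equation}\label{three}
\|\Delta\|_{A,A'}\to0,\qquad|\Delta^C|^2\to\sigma^2\ \ (C\ne\emptyset),\qquad\max_l|\Delta^{\{j\}}_l|\to0 .
\end{equation}
By (A1), each of these statements is equivalent to the same statement for any $M^i$.

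We prove the first by downward induction on $|A\cup A'|$, starting from (A3). Take $j\in B\setminus(A\cup A')$, and let $D_l$ be the slice $c_j=l$ of $(M^j)^{A\cup A'\cup\{j\}}$, viewed as a matrix. These are martingale differences, and
\[
\Big\|\sum_lD_l^*D_l\Big\|=\|M^j\|^2_{A\cup\{j\},A'},\qquad\Big\|\sum_lD_lD_l^*\Big\|=\|M^j\|^2_{A,A'\cup\{j\}}.
\]
Both tend to zero by the induction hypothesis. Lemma \ref{matrix} then gives $\|M^j\|_{A,A'}=\|\sum_lD_l\|\to0$.

For the second, take $j\in B\setminus C$ and let $D_l$ be the slice $c_j=l$ of $(M^j)^{C\cup\{j\}}$, viewed as a single row. Then $\|\sum D_l^*D_l\|=\|M^j\|^2_{\{j\},C}\to0$. Lemma \ref{matrix} gives $|\Delta^C|^2-|\Delta^{C\cup\{j\}}|^2\to0$, and we conclude by (A2).

The third is part of (A2) if $B=\{j\}$. Otherwise take $i\in B\setminus\{j\}$, and let $D_l$ be the diagonal matrix whose diagonal is the slice $c_i=l$ of $(M^i)^{\{i,j\}}$. Then $\|\sum D_l^2\|\le\|M^i\|^2_{\{i\},\{j\}}\to0$, so Lemma \ref{matrix} gives $\|\sum D_l\|\to0$. This proves (\ref{three}).

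Next let $B\ne B'$ both contain $j$. We show that, in probability,
\begin{equation}\label{cross}
\langle\Delta_B^{\{j\}},\Delta_{B'}^{\{j\}}\rangle\to0 .
\end{equation}
We may assume that there is $i\in B\setminus B'$. The vector $u=\Delta_{B'}^{\{j\}}/(1+|\Delta_{B'}^{\{j\}}|)$ is $\mathcal A^i_{-\infty}$-measurable. Hence $\langle(M_B^i)^{\{j\}},u\rangle$ is a sum of martingale differences for $(\mathcal A^i_l)$. Its square function is at most $\|M_B^i\|_{\{i\},\{j\}}$, which is bounded in $L_2$ and tends to zero in probability. Now (\ref{cross}) follows from Burkholder's inequality (\ref{burk}).

Let $\Sigma_j$ be the sum of the $\Delta_B^\emptyset$ with $\min B=j$, and let $s_j^2$ be the sum of the corresponding $\sigma_B^2$. Up to $o(1)$ in $L_2$, $\Sigma_j$ is the sum of the martingale differences $y_l=\sum_{\min B=j}(M_B^j)^{\{j\}}_l$. By (\ref{three}) and (\ref{cross}), $\max|y_l|$ is bounded in $L_2$ and tends to zero in probability, and $\sum y_l^2\to s_j^2$ in probability. Theorem 2.3 of McLeish (1974) states that these conditions imply $\sum y_l\Rightarrow N(0,s_j^2)$. For $s_j=0$ one can use (\ref{burk}) instead.

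The same conditions hold after conditioning on any events in $\mathcal A^j_{-\infty}$ whose probabilities stay away from zero. Therefore, for real $\tau$,
\[
E(e^{i\tau\Sigma_j}|\mathcal A^j_{-\infty})\to e^{-\tau^2s_j^2/2}\quad\text{in probability}.
\]
Since $\Sigma_{j+1},\dots,\Sigma_d$ are $\mathcal A^j_{-\infty}$-measurable, we finish by using this for $j=1,\dots,d$ in turn. $\square$

\bigskip

\textbf{Martingale approximation}

\begin{proposition}\label{gauss}
For $r=1,\dots,q$, let $Y_r\in\GG_{B_r}$ have a bounded spectral density, and let $(a_{r,n})$ be admissible windows on $\R^{B_r}$. When $B_r=B_{r'}$, suppose that $\langle a_{r,n},a_{r',n}\rangle\to\beta_{rr'}$, and let $g_{rr'}$ be the cross spectral density of $Y_r,Y_{r'}$, normalized so that $g_{rr}=g_{Y_r}$. Then, for almost all $t\in\R^d$,
\[
(S(a_{r,n},t_{B_r};Y_r))_{r\le q}\Rightarrow(N_r)_{r\le q}.
\]
The limit is a centered complex Gaussian vector with $EN_rN_{r'}=0$. Moreover $EN_r\overline{N_{r'}}$ equals $\beta_{rr'}g_{rr'}(t_{B_r})$ if $B_r=B_{r'}$, and zero otherwise.
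\end{proposition}

Proof. Let $p\in\{1,1/2,1/3,\dots\}$, and let $\Lambda_1,\dots,\Lambda_d$ be independent Poisson processes of intensity $p$ on $\R$, independent of the fields. Enumerate $\Lambda_j$ increasingly as $(\tau^j_l)_{l\in\Z}$. These points cut $\R^B$ into cells $Q_c=\prod_{j\in B}(\tau^j_{c_j-1},\tau^j_{c_j}]$. For $V\in\LL_B$, writing $t$ for $t_B$, put
\[
\zeta_c(a,V)=\int_{Q_c}a(x)e^{ix\cdot t}V(x)\,dx .
\]
Until the last paragraph of the proof, expectations include the cuts.

The cell indices of two points $x,x'$ agree on $C$ with probability $\exp(-p\sum_{j\in C}|x_j-x'_j|)$. Expanding the square, we get
\begin{equation}\label{cellvar}
E|\zeta(a,V)^C|^2=K_a*(\Pi_p^Cg_V)(t).
\end{equation}
Here $\Pi^C_p$ is convolution with the Cauchy density $p/(\pi(p^2+y_j^2))$ in each variable $j\in C$. For bounded $h$, the theorems of Lebesgue and Fubini give $\Pi_p^Ch\to h$ a.e.\ as $p\to0$. Also, let $J$ be a set determined by the cuts, with $P(x\in J)\le\delta$ for all $x$. Then (\ref{bdd}) gives
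\begin{equation}\label{small}
E|\zeta(a1_J,V)^C|^2\le\delta\|g_V\|_\infty .
\end{equation}
In the following three steps, $(a_n,V,B)$ is one of the triples $(a_{r,n},Y_r,B_r)$.

\emph{Step 1: martingales.} Fix $j\in B$, put $E_s=E(\cdot|\G_s^j)$, and define
\[
V^\ell=\int(1-|s|/\ell)_+\,dE_sV\ \in\ L_2(\G^j_\ell)\ominus L_2(\G^j_{-\ell}).
\]
Since $E_s$ commutes with the other coordinate flows, $V^\ell\in\LL_B$. The function $(1-|s|/\ell)_+$ is a characteristic function. By (\ref{weyl}), $V^\ell$ is thus an average of variables whose spectral densities are translates of that of $V$. So (\ref{bdd}) gives $\|g_{V^\ell}\|_\infty\le\|g_V\|_\infty$. Since $V^\ell\to V$ in $L_2$, we may let $\ell\to\infty$ along a sequence for which $g_{V-V^\ell}\to0$ a.e., for all $r$ and $j$.

Let $J$ be the set of $x$ for which $x_j$ is within distance $\ell$ of $\Lambda_j$. Put $\mu^j=\zeta(a_n1_{J^c},V^\ell)$. Given the cuts, $\mu^j_c$ lies in $L_2(\G^j_{\tau^j_{c_j}})\ominus L_2(\G^j_{\tau^j_{c_j-1}})$. We have
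\[
\zeta(a_n,V)-\mu^j=\zeta(a_n,V-V^\ell)+\zeta(a_n1_J,V^\ell).
\]
By (\ref{cellvar}), (\ref{small}) and admissibility, for almost all $t$,
\[
\limsup_nE|(\zeta(a_n,V)-\mu^j)^C|^2\le2\Pi_p^Cg_{V-V^\ell}(t)+4\ell p\|g_V\|_\infty .
\]
For almost all $t$ the right side tends to zero if we let first $p\to0$ and then $\ell\to\infty$.

\emph{Step 2: sums of squares.} Let $T^x$ also translate the cuts. The action of $\R^B$ on $(\Lambda_j)_{j\in B}$ is weakly mixing, so its product with an ergodic action is ergodic. Let $(a_n',V',B)$ be a second triple, with index $r'$ and the same $B$. Then
\[
\sum_c\zeta_c(a_n,V)\overline{\zeta_c(a_n',V')}=\int e^{ih\cdot t}\Big(\int a_n(x+h)a'_n(x)\,\Psi_h\circ T^x\,dx\Big)dh,
\]
where $\Psi_h=V(h)\overline{V'}\,1\{0\text{ and }h\text{ lie in one cell}\}$.

The weights $a_n(x+h)a_n'(x)$ have $L_1$ norm at most one. By (\ref{folner}), they are asymptotically translation invariant in $L_1$, and their integrals tend to $\beta_{rr'}$. By the mean ergodic theorem, the inner integral tends to $\beta_{rr'}E\Psi_h$ in $L_1$. Its norm is at most $\|V\|_2\|V'\|_2\exp(-p\sum|h_j|)$. By dominated convergence, the whole sum tends in $L_1$ to $\beta_{rr'}\Pi_p^Bg_{rr'}(t)$. As $p\to0$, this tends a.e.\ to $\beta_{rr'}g_{rr'}(t)$.

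Without the complex conjugate, the inner integral contains the extra factor $e^{2ix\cdot t}$. The unitary group $e^{2ix\cdot t}U^x$ has no nonzero invariant vector, except for countably many $t\in\R^B$. For all other $t$, the same argument gives $\sum_c\zeta_c(a_n,V)\zeta_c(a'_n,V')\to0$ in $L_1$.

\emph{Step 3: operator norms.} Keep $p$ fixed. By (\ref{small}), deleting the cells with a side longer than $L$ changes $\zeta(a_n,V)$ by an array whose mean square norm tends to zero as $L\to\infty$, uniformly in $n$. The remaining array has $\|\cdot\|_{A,B\setminus A}$ norm at most $L^{|B|/2}$ times the norm of the integral operator with kernel $a_n(x)V(x)$. This is because $e^{ix\cdot t}$ factorizes, and the rows and columns correspond to indicators of disjoint sets. Lemma \ref{opnorm} now gives
\[
E\|\zeta(a_n,V)\|^2_{A,B\setminus A}\to0 .
\]
If $|B|\ge2$, this implies $E\max_c|\zeta_c|^2\to0$. If $|B|=1$, the cells of length at most $L$ satisfy, for any $R$,
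\[
|\zeta_c|^2\le LR^2\sup_y\int_y^{y+L}a_n^2+L\int a_n(x)^2|V(x)|^21_{\{|V(x)|>R\}}dx .
\]
The supremum tends to zero, since by (\ref{folner}) any fixed number of consecutive intervals of length $L$ carry asymptotically equal masses. The last term has small mean for large $R$. So $E\max_c|\zeta_c|^2\to0$ in this case too.

We have excluded only countably many null sets. Fix $t$ outside them, a sequence of indices $n\to\infty$, and complex numbers $z_r$. Put
\[
\Delta_B=\operatorname{Re}\sum_{r:B_r=B}z_r\zeta(a_{r,n},Y_r),\qquad
\sigma_B^2=\frac12\sum_{r,r':B_r=B_{r'}=B}z_r\overline{z_{r'}}\beta_{rr'}g_{rr'}(t_B),
\]
and define $M_B^j$ from the arrays $\mu^j$ in the same way. Let $\varepsilon(\ell,p,n)$ be the sum of all the expectations in (A1)--(A3). The three steps show that
\[
\lim_\ell\ \limsup_{p\to0}\ \limsup_n\ \varepsilon(\ell,p,n)=0.
\]
Choose $\ell(n)$ and $p(n)$ so that $\varepsilon\to0$. For each $n$, fix a realization of the cuts for which the corresponding sum of conditional expectations is at most $\varepsilon$. Proposition \ref{array} applies with $\mathcal A^j_l=\G^j_{\tau^j_l}$. Whatever the cuts,
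\[
\sum_B\Delta_B^\emptyset=\operatorname{Re}\sum_rz_rS(a_{r,n},t_{B_r};Y_r),
\]
so the Cram\'er--Wold device completes the proof. $\square$

\medskip

Proposition \ref{gauss} with $q=1$, together with (\ref{transfer}) and (\ref{phase}), proves the theorem for uniform fields.

\bigskip

\textbf{The limit in the general case}

\medskip

If $A$ and $A'$ are disjoint, then $\LL_A$ and $\LL_{A'}$ are independent. Indeed, averaging over $\R^A$ leaves $w\in\LL_{A'}$ unchanged and sends $u\in\LL_A$ to $Eu$, so that $E(uw)=Eu\,Ew$. The closed span of the products $uw$ is therefore the Hilbert tensor product $\LL_A\otimes\LL_{A'}$.

We pass to the ergodic extension given by Lemma \ref{ext}, lift the filtrations, and again adjoin $\mathcal I_j$. This changes neither the law of the field nor its regularity. All the spaces below refer to the extension.

Let $B$ be partitioned into nonempty sets $A,A'$, and let $j\in A$. The projection $P_j$ commutes with the shifts and with multiplication by bounded $\mathcal I_j$-measurable variables. It thus acts on $\LL_A\otimes\LL_{A'}$ as $P_j\otimes\mathrm{Id}$. Being self-adjoint, it commutes with the projection onto that space. The symmetric statements hold for $j\in A'$. It follows that $\HH_A\otimes\HH_{A'}\subset\HH_B$, and that the projection of $\HH_B$ onto $\LL_A\otimes\LL_{A'}$ lies in $\HH_A\otimes\HH_{A'}$.

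By Lemma \ref{ext}, an element of $\HH_B$ which is orthogonal to all these spaces $\HH_A\otimes\HH_{A'}$ therefore belongs to $\GG_B$. By induction on $|B|$, the space $\HH_B$ is the closed span of the products
\begin{equation}\label{prod}
\prod_{C\in\pi}V_C,\qquad V_C\in\GG_C,\quad\pi\text{ a partition of }B.
\end{equation}
By Theorem \ref{density} and the truncation (\ref{trunc}), it suffices to use factors with bounded spectral densities. The products then have bounded spectral densities too.

Let $Y''$ be the projection of $Y$ onto the closed span of the spaces $\HH_A\otimes\HH_{[d]\setminus A}$, and put $Y'=Y-Y''\in\GG_{[d]}$. This span is shift-invariant, so $g_Y=g_{Y'}+g_{Y''}$. Choose $Y''_m\to Y''$ in $L_2$, each a finite sum of products (\ref{prod}) with at least two factors, such that $g_{Y''-Y''_m}\to0$ a.e. Choose also windows $\phi_m\to\phi$ in norm, each a finite linear combination of indicators of boxes.

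Write $Z_n(\psi,V)=S(n^{-|B|/2}\psi(\cdot/n),t_B;V)$ for $\psi$ on $\R^B$ and $V\in\LL_B$. By (\ref{bdd}) and admissibility, for almost all $t$,
\begin{equation}\label{approx}
\lim_m\limsup_n\|Z_n(\phi,Y'')-Z_n(\phi_m,Y_m'')\|_2=0 .
\end{equation}
The transform of a product (\ref{prod}) over a box is the product of the transforms of its factors over boxes of lower dimension. Only countably many such factors occur. By Proposition \ref{gauss}, for almost all $t$ they converge, jointly with $Z_n(\phi,Y')$, to a Gaussian family in which variables attached to different sets $C$ are independent.

Let $Z'$ be the limit of $Z_n(\phi,Y')$, and let $Z''_m$ be the limit of $Z_n(\phi_m,Y''_m)$. The latter is a linear combination of products of between $2$ and $d$ independent centered Gaussian variables. So it lies in the sum of the Wiener chaoses of orders $2,\dots,d$.

The squared modulus of each factor is uniformly integrable in $n$, because its mean converges to that of the limit. By independence, the same holds for their products. Thus (\ref{approx}) shows that $Z_m''$ converges in $L_2$ to a variable $Z''$ in the same sum of chaoses, and that
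\[
Z_n(\phi,Y)\Rightarrow Z'+Z'',\qquad E|Z'|^2=g_{Y'}(t),\qquad E|Z''|^2=g_{Y''}(t).
\]
In particular the second moments converge. Multiplying by $e^{is}$ all Gaussian variables attached to sets which contain $1$ preserves their joint law and multiplies $Z'+Z''$ by $e^{is}$. The limit is therefore invariant under rotations, and part (a) follows from (\ref{transfer}), (\ref{phase}) and (\ref{MZ}).

Suppose finally that the limit is normal for almost all $t$. By Theorem 6.12 of Janson (1997), a real variable $\xi$ in a finite sum of Wiener chaoses, whose highest nonzero component has order $k\ge1$, satisfies $P(|\xi|>s)\ge\exp(-cs^{2/k})$ for some $c$ and all large $s$. It cannot be normal if $k\ge2$. Hence $Z''=0$, and so $g_{Y''}(t)=0$, for almost all $t\in\R^d$. This means that $Y=Y'\in\GG_{[d]}$, and the field is uniform. $\square$

\section{Rectangles and general windows}

For a uniform field, the central limit theorem over other regions reduces to a question about variances.

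\begin{theorem}\label{windows}
Let $(X_k)$ be as in Theorem \ref{main} and uniform, and put $g=(2\pi)^df$.

(a) Let $(a_n)$ be admissible windows on $\Z^d$. For almost every $t$ at which $K_{a_n}*g(t)\to g(t)$, we have $S(a_n,t;X_0)\Rightarrow\mathcal N(g(t))$.

(b) For almost every $t$ at which
\begin{equation}\label{bv}
\limsup_{\mathbf n\to\infty}\frac{E|S_{\mathbf n}(t)|^2}{n_1\cdots n_d}<\infty,
\end{equation}
we have $(n_1\cdots n_d)^{-1/2}S_{\mathbf n}(t)\Rightarrow\mathcal N(g(t))$ as $\min_jn_j\to\infty$.
\end{theorem}

\textbf{Proof of Theorem \ref{windows}.} We first check that $(\tilde a_n)$ is admissible on $\R^d$. We have $K_{\tilde a_n}=K_{a_n}|\chi|^2$ and $\sum_{m\in\Z^d}|\chi(y+2\pi m)|^2=1$. Hence $K_{\tilde a_n}*h=K_{a_n}*h$ for bounded periodic $h$. By (\ref{folner}) and $\chi(0)=1$, the probability densities $K_{\tilde a_n}$ concentrate at the origin. Every bounded function agrees locally with a periodic one, so admissibility follows.

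For bounded $g$, part (a) now follows from Proposition \ref{gauss}, (\ref{transfer}) and (\ref{phase}). In general, use (\ref{trunc}). For almost every $t$ as in (a) with $g(t)\le L$,
\[
E|S(a_n,t;X-X^L)|^2=K_{a_n}*g(t)-K_{a_n}*(g1_{\{g\le L\}})(t)\to0 .
\]
Letting $L$ run through the integers proves (a). Part (b) follows from (a) and Lemma \ref{fejer}. $\square$

\medskip

Condition (\ref{bv}) holds a.e.\ if $f(\ln^+f)^{d-1}$ is integrable. It is strictly weaker: it also holds a.e.\ for $f(t)=f_1(t_1)\cdots f_d(t_d)$ with arbitrary integrable factors.

The conditions of Theorem \ref{windows} cannot be relaxed. Every integrable $g\ge0$ arises from a linear field with i.i.d.\ $\mathcal N(1)$ innovations, whose coefficients are the Fourier coefficients of $\sqrt g$. This field is regular and uniform, by Corollary \ref{tails} below, and $S(a,t;X_0)$ has exactly the law $\mathcal N(K_a*g(t))$. For this field the variance conditions in (a) and (b) are necessary. Taking all bounded $g$ shows that admissibility is necessary too. Finally, Saks (1934) showed that there are nonnegative integrable functions of two variables whose averages over shrinking rectangles are unbounded almost everywhere. So for $d\ge2$ the normalized sums over unrestricted rectangles can fail to be tight at almost every frequency.

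\section{Examples}

We start with three ways of checking uniformity. The first contains the case of one ergodic shift. Together with Theorems \ref{main} and \ref{windows}, it gives the theorem of Peligrad and Zhang (2019) without commutation.

\begin{proposition}\label{suff}
A field as in Theorem \ref{main} is uniform in each of the following cases.

(i) $v_j=e_j$ for all $j$, and for every partition of $[d]$ into two nonempty sets $A,A'$, one of the subgroups $\Z^A$, $\Z^{A'}$ acts ergodically.

(ii) The action is mixing.

(iii) $X_0$ is also regular in a direction $\lambda_1v_1+\dots+\lambda_dv_d$ with all $\lambda_j\ne0$.
\end{proposition}

Proof. We use the field $Y$ of Section 3 and write its argument as $(x,y)\in\R^A\times\R^{A'}$.

In cases (i) and (ii), after exchanging $A$ and $A'$ if necessary, every $\R^A$-invariant variable is a function of $\theta$. In case (i) this is because it is $\Z^A$-invariant for almost every fixed $\theta$. In case (ii) it is because $E(V(z)\overline V)\to0$ as $|z|\to\infty$ whenever $E(V|\theta)=0$.

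Split $[0,n]^{A'}$ into cubes of side $m$. Stationarity and the Cauchy--Schwarz inequality give
\[
\kappa_{A,A'}(Y)^2\le\limsup_n\ \mathop{\mathrm{avg}}_{y,y'\in[0,m]^{A'}}E\Big|\mathop{\mathrm{avg}}_{x\in[0,n]^A}Y(x,y)\overline{Y(x,y')}\Big| .
\]
By the ergodic theorem, the expectation has a limit not exceeding $E|E(Y(0,y)\overline{Y(0,y')}|\theta)|$. This conditional expectation is a covariance of $(X_k)$ at a lag within bounded distance of $W(0,y-y')$. It tends to zero as $|y-y'|\to\infty$, since there is a spectral density. Letting $m\to\infty$ gives $\kappa_{A,A'}(Y)=0$.

In case (iii), $Y$ is regular for a $\lambda$-filtration $(\G_s)$. Since $\kappa_{A,A'}$ is continuous on $L_2$, it suffices to treat a bounded $V\in L_2(\G_\ell)\ominus L_2(\G_{-\ell})$. Two applications of the Cauchy--Schwarz inequality give
\[
\kappa_{A,A'}(V)^4\le\limsup_n\ \mathop{\mathrm{avg}}_{x,x',y,y'}E\big(V(x,y)\overline{V(x',y)}\,\overline{V(x,y')}V(x',y')\big),
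\]
where all coordinates range over $[0,n]$. Suppose that $|\lambda_A\cdot(x-x')|$ and $|\lambda_{A'}\cdot(y-y')|$ both exceed $2\ell$. Then one of the four points lies more than $2\ell$ above the others in the direction $\lambda$, and the expectation vanishes. The remaining quadruples have proportion $O(1/n)$. $\square$

\bigskip

\textbf{Fields with trivial half-space tails}

\begin{corollary}\label{tails}
Suppose that in each of $d$ linearly independent directions there is a filtration with $\G_\infty=\mathcal K$ and $\G_{-\infty}$ trivial. Then every centered $X_0\in L_2$ is regular and uniform. In particular $n^{-d/2}S_n(t)\Rightarrow\mathcal N((2\pi)^df(t))$ for almost all $t$.
\end{corollary}

Proof. Regularity is immediate. Covariances tend to zero as $|k\cdot v_j|\to\infty$, for each $j$. So the action is mixing, and Proposition \ref{suff}(ii) applies. $\square$

\medskip

The corollary covers functions of i.i.d.\ fields and, more generally, of any stationary field with trivial tail $\sigma$-field. It also covers actions with completely positive entropy. For these, Kami\'nski (1981) constructed a $\sigma$-field whose translates increase in lexicographic order, generate $\mathcal K$ and have trivial intersection. Joining the translates with $k_1\le s$ gives the required $e_1$-filtration, and the coordinates may be permuted.

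\bigskip

\textbf{Fields of zero entropy}

\begin{example}
(Algebraic fields) Let $q=\sum q_uz^u$ be an irreducible Laurent polynomial in two variables over the prime field $\mathbb F_p$, whose Newton polygon has nonempty interior. Let $\Omega$ be the group of $\omega\in\mathbb F_p^{\Z^2}$ with $\sum_uq_u\omega_{k+u}=0$ for all $k$, equipped with Haar measure. Then Corollary \ref{tails} applies.
\end{example}

Indeed, the character group of $\Omega$ is $\mathbb F_p[z_1^{\pm1},z_2^{\pm1}]/(q)$. For each outer normal $v$ to an edge of the polygon, this ring has a non-archimedean absolute value with $|z^k|=e^{k\cdot v}$ (see Einsiedler, Kapranov and Lind, 2006). Let $\G_s$ be generated by the characters of absolute value at most $e^s$. These form subgroups which exhaust the ring and have intersection $\{0\}$.

\begin{example}
(No ergodic shift) Let $X_{i,j,k}=\xi_{i,j}\eta_{j,k}\rho_{i,k}$, where all the factors are independent symmetric signs. Then the limit is normal for almost all $t$, although no coordinate shift is ergodic.
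\end{example}

The field is regular in the coordinate directions, and any two shifts together act ergodically. So Proposition \ref{suff}(i) applies. On the other hand, $X_{0,0,0}X_{1,0,0}X_{0,1,0}X_{1,1,0}$ is nonconstant and invariant under the third shift, and the other shifts are symmetric.

\bigskip

\textbf{Sharpness of the regularity condition}

\begin{example}
(Quadrants) Let $X_{i,j}=\xi_i\eta_{i+j}$, with independent symmetric signs, and let $\mathcal F_u=\sigma(X_k:k\le u)$. The first shift is ergodic, and $E(X_0|\mathcal F_{-\infty,m})=E(X_0|\mathcal F_{m,-\infty})=0$ for all integers $m$. Yet the limit is not normal on a set of frequencies of positive measure.
\end{example}

The conditional expectations vanish because $E(X_0|\mathcal F_u)=0$ when $u_1+u_2<0$. The field is regular in the directions $(1,0)$ and $(1,1)$. In (\ref{U}) for this basis, take $F=\{x_1:\xi_{\lfloor x_1\rfloor}=1\}$ and $F'=\{x_2:\eta_{\lfloor x_2\rfloor}=1\}$. The integral has mean $n^2/8$. So the field is not uniform, and Theorem \ref{main}(b) applies.

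\begin{example}
(Too few directions) For $d\ge2$ there is an ergodic orthonormal field, regular in the directions $e_1,\dots,e_{d-1}$, for which the conclusion of Theorem \ref{main}(a) fails at every $t$.
\end{example}

Let $\alpha$ be irrational, with $|\alpha-p/q|\le q^{-5}$ for infinitely many fractions $p/q$. Put
\[
X_k=\xi_{k_1,\dots,k_{d-1}}\exp(2\pi i(\alpha k_d^2+\vartheta k_d+\varphi)).
\]
Here the $\xi$'s are symmetric signs, $\vartheta$ and $\varphi$ are uniform on $[0,1)$, and all are independent. The last factor comes from an ergodic skew shift, so the field is stationary and ergodic.

Take $n=q^2$ and $\vartheta'=\vartheta+t_d/2\pi$. Replacing $\alpha$ by $p/q$ changes $\sum_{k=1}^ne^{2\pi i(\alpha k^2+\vartheta'k)}$ by at most $2\pi$ in $L_2$. The new sum equals
\[
\sum_{r=1}^qe^{2\pi i(pr^2/q+\vartheta'r)}\ \sum_{s=0}^{q-1}e^{2\pi i\vartheta'qs}.
\]
The first factor has $L_2$ norm $\sqrt q$. The second is at most $1/|\sin\pi q\vartheta'|$ in modulus, so it is bounded in probability. Thus $n^{-d/2}S_n(t)\to0$ in probability along these $n$, whereas $(2\pi)^df=1$.

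\section{Supplementary results}

The first lemma is well known; see for instance Voln\'y (2019).

\begin{lemma}\label{inv}
Let $(\G_s)$ be a $v$-filtration, and let $\mathcal I$ be a $\sigma$-field of sets invariant under some $T^x$ with $x\cdot v\ne0$. Then $E(V|\G_s\vee\mathcal I)=E(V|\G_s)$ for every $V\in L_2(\G_\infty)$.
\end{lemma}

Proof. Let $w$ be bounded and $\mathcal I$-measurable. The norm $\|E(w|\G_s)\|_2$ is monotone and periodic in $s$, so $E(w|\G_\infty)=E(w|\G_s)$. Put $V'=V-E(V|\G_s)$. For bounded $\G_s$-measurable $h$ we get $E(V'hw)=E(V'hE(w|\G_s))=0$. $\square$

\medskip

We use the following inequality for martingale differences with values in a Hilbert space (Burkholder, 1988). The constant $C$ is universal.
\begin{equation}\label{burk}
E\Big|\sum_lD_l\Big|^{3/2}\le C\,E\Big(\sum_l|D_l|^2\Big)^{3/4}.
\end{equation}
For matrices, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the operator norm.

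\begin{lemma}\label{matrix}
For each $n$, let $(D_l)_{l\ge1}$ be a finite sequence of matrix martingale differences with sum $M$. The size of the matrices may depend on $n$. Suppose that $E|M|^2$ is bounded and $\|\sum D_l^*D_l\|\to0$ in probability. Then $|MM^*-\sum D_lD_l^*|\to0$ in probability.
\end{lemma}

Proof. Let $M_l$ be the partial sums. Then $MM^*-\sum D_lD_l^*=N+N^*$, where $N=\sum D_lM_{l-1}^*$. We first show that $Q=\sum|D_lM_{l-1}^*|^2\to0$ in probability.

Fix $\varepsilon>0$. Put $\tau_0=0$, and let $\tau_{r+1}$ be the first $l>\tau_r$ with $|M_l-M_{\tau_r}|>\varepsilon$. Let $\nu$ be the number of finite $\tau_r$ with $r\ge1$. Orthogonality of the stopped increments gives $\varepsilon^2E\nu\le E|M|^2$. For any matrix $H$ of the same size,
\[
\sum_l|D_lH^*|^2\le|H|^2\Big\|\sum_lD_l^*D_l\Big\|.
\]
Replace each $M_{l-1}$ by $M_{\tau_r}$, where $\tau_r\le l-1<\tau_{r+1}$. This gives
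\[
Q\le2\nu\max_l|M_l|^2\,\Big\|\sum_lD_l^*D_l\Big\|+2\varepsilon^2\sum_l|D_l|^2 .
\]
By Doob's inequality the first term tends to zero in probability. The second has mean $O(\varepsilon^2)$. Hence $Q\to0$ in probability.

Now let $N_R=\sum D_lM_{l-1}^*1_{\{|M_{l-1}|\le R\}}$. The sum of the squared norms of its increments is at most $\min(Q,R^2\sum|D_l|^2)$. This is bounded in $L_1$ and tends to zero in probability, so $N_R\to0$ in $L_{3/2}$ by (\ref{burk}). Finally $P(N\ne N_R)\le R^{-2}E|M|^2$. $\square$

\medskip

In the next two lemmas, $A$ and $A'$ are disjoint nonempty subsets of $[d]$, and $B=A\cup A'$. For a function $k$ on $\R^B$, we denote by $\|k\|_{\rm op}$ the norm of the integral operator from $L_2(\R^{A'})$ to $L_2(\R^A)$ with kernel $k$.

\begin{lemma}\label{opnorm}
If $V\in\LL_B$ and $\kappa_{A,A'}(V)=0$, then $E\|a_nV\|_{\rm op}^2\to0$ for all windows $(a_n)$ satisfying (\ref{folner}).
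\end{lemma}

Proof. Let $\mathrm{avg}$ denote the average over $[0,m]^B$, and put
\[
\rho_m=\sup|\mathrm{avg}\,V(x)u(x_A)w(x_{A'})|,
\]
where $\mathrm{avg}|u|^2=\mathrm{avg}|w|^2=1$. Let $\kappa_m$ be the same supremum over indicator functions $u,w$, so that $E\kappa_m\to0$.

A complex function bounded by $L$ is an integral of indicators with total weight at most $4L$. The set on which $|u|>L$ or $|w|>L$ has relative measure at most $2L^{-2}$. Using the Cauchy--Schwarz inequality on this set, we obtain for any $R$
\[
\rho_m\le16L^2\kappa_m+\big(2R^2L^{-2}+\mathrm{avg}\,|V(x)|^21_{\{|V(x)|>R\}}\big)^{1/2}.
\]
Letting $m$, $L$ and $R$ tend to infinity, in this order, gives $E\rho_m\to0$. The variables $\rho_m^2\le\mathrm{avg}|V(x)|^2$ are uniformly integrable, so $E\rho_m^2\to0$.

Let $a_n'$ be obtained by averaging $a_n$ on each cube of a grid of side $m$. By (\ref{folner}), $\|a_n-a_n'\|\to0$. Hence $E\|(a_n-a'_n)V\|_{\rm op}^2\le\|a_n-a_n'\|^2\|V\|_2^2\to0$. The squared norm of a block operator is at most the sum of the squared norms of its blocks. By stationarity, $E\|a_n'V\|_{\rm op}^2\le E\rho_m^2$. Now let $m\to\infty$. $\square$

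\medskip

An \emph{extension} is an action on a standard probability space, together with an equivariant measure preserving map onto the original space.

\begin{lemma}\label{ext}
Every ergodic action of $\R^d$ has an ergodic extension in which, for all $A,A'$, every $V\in\LL_B$ orthogonal to $\LL_A\otimes\LL_{A'}$ satisfies $\kappa_{A,A'}(V)=0$.
\end{lemma}

Proof. We first show that if $V\in\LL_B$ is real and $\kappa_{A,A'}(V)>0$, then in some ergodic extension $V$ is not orthogonal to $\LL_A\otimes\LL_{A'}$. By Varadarajan (1963), we may assume that $\Omega$ is a compact metric space and that the action is continuous. After changing the sign of $V$ if necessary, there are $\delta>0$ and, for infinitely many $n$, random sets $F_n\subset[0,n]^A$ and $F_n'\subset[0,n]^{A'}$ with
\[
E\int_{F_n\times F_n'}V(x)\,dx\ge\delta n^{|B|}.
\]

Let $\mathcal U_A$ be the set of elements of $L_\infty(\R^A)$ with values in $[0,1]$, with the weak-star topology. It is compact and metrizable, and $x\in\R^d$ acts on it continuously through translation by $x_A$. Let $Q_n$ be the law on $\Omega\times\mathcal U_A\times\mathcal U_{A'}$ of
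\[
(T^x\omega,\ 1_{F_n}(\cdot+x_A),\ 1_{F_n'}(\cdot+x_{A'})),
\]
where $x$ is uniform on $[0,n]^d$ and independent of $\omega$. A weak limit point $Q$ is invariant, and all these measures have first marginal $P$. Put
\[
\Phi(\omega,u,w)=\int_{[0,1]^d}V(T^y\omega)u(y_A)w(y_{A'})\,dy .
\]
Then $\int\Phi\,dQ_n\ge\delta-O(1/n)$. If $V$ is continuous, so is $\Phi$. Approximating $V$ in $L_1(P)$ by continuous functions, we get $\int\Phi\,dQ\ge\delta$.

Almost every ergodic component of $Q$ has first marginal $P$, so we may take $Q$ ergodic. Let $\bar u$ be the upper limit of the averages of $u$ over $[0,1/m]^A$, and define $\bar w$ similarly. Then $\bar u\in\LL_A$ and $\bar w\in\LL_{A'}$. By Lebesgue's differentiation theorem and invariance, $E_Q(V\bar u\bar w)=\int\Phi\,dQ>0$, as required.

Now build a tower of ergodic extensions $\Omega_1,\Omega_2,\dots$ of $\Omega=\Omega_0$. At stage $r$ consider one triple $(V,A,A')$, with $V$ in a fixed countable dense subset of $L_2$ of an earlier stage. Arrange that every such triple is considered infinitely often. Choose the extension $\Omega_r$ of $\Omega_{r-1}$ so that the norm of the projection of $V$ onto $\LL_A\otimes\LL_{A'}$ is within $1/r$ of its supremum over all ergodic extensions of $\Omega_{r-1}$.

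The inverse limit $\Omega_\infty$ is ergodic. Projection norms cannot decrease under extension, and an ergodic extension of $\Omega_\infty$ extends every $\Omega_r$. So no such extension increases the projection norm of any of the chosen variables. By density, the same holds for every $V\in L_2(\Omega_\infty)$. Apply the first part to the real and imaginary parts of $V$. $\square$

\medskip

The last lemma is a version for Fej\'er means of a theorem of Besicovitch (1935) and Ward (1937) on strong derivatives.

\begin{lemma}\label{fejer}
Let $h\ge0$ be integrable on the torus, with Fej\'er means $\sigma_{\mathbf n}h$. Then $\sigma_{\mathbf n}h(t)\to h(t)$ as $\mathbf n\to\infty$, for almost every $t$ at which $\limsup_{\mathbf n\to\infty}\sigma_{\mathbf n}h(t)<\infty$.
\end{lemma}

Proof. Extend $h$ periodically, and let $h^*(t)$ be the supremum of its averages over rectangles centered at $t$ with sides parallel to the axes. Let $k_m$ be the one-dimensional Fej\'er kernel, and fix $N$. The periodized uniform density on $[-\delta,\delta]$ is at most $C_N(k_m+k_{m+1})$ for some $m\ge N$. For $\delta\le1/N$ take $m=\lfloor1/\delta\rfloor$. Otherwise take $m=N$, noting that $k_N+k_{N+1}$ has no zeros. Taking products, we see that $h^*(t)<\infty$ whenever the upper limit is finite.

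It therefore suffices to prove convergence a.e.\ on the closed set $G=\{h^*\le L\}$. The function $h1_G$ is essentially bounded, so its Fej\'er means converge a.e. It remains to treat $h1_{G^c}$.

Let $R$ be a closed rectangle centered at $t\in G$. By repeatedly bisecting all sides, write $R\setminus G$ as the union of maximal closed subrectangles $Q$ disjoint from $G$. The parent of $Q$ contains a point of $G$. So $Q$ lies in a rectangle of volume $4^d|Q|$ centered at that point, and $\int_Qh\le4^dL|Q|$. Summing, we get
\[
\int_Rh1_{G^c}\le4^dL\int_R1_{G^c}.
\]
The kernel $k_m$ is at most a constant times the Poisson kernel of radius $1-1/m$. On $[-\pi,\pi]$, the latter is a positive mixture of indicators of centered intervals. Hence $\sigma_{\mathbf n}(h1_{G^c})(t)$ is at most a constant times the Abel mean of $1_{G^c}$ at $t$, with radii $1-1/n_j$. This tends to zero for almost all $t\in G$. $\square$

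\end{document}
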